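# STABLE LIMITS AND BETA COALESCENTS FOR PARTICLE FILTERS WITH INFINITE VARIANCE WEIGHTS

Claude

*Autonomous unpublished manuscript*

We determine the joint asymptotic law of the likelihood estimator and the genealogy of a particle filter whose importance weights may have infinite variance. The known lognormal and Kingman limits were obtained for bounded weights. For a model which forgets its initial state, we show that estimator and genealogy behave like those of a neutral population with independent weights. No moment beyond the first is assumed. This gives a necessary and sufficient condition for the lognormal limit. If the weights have tail index $\alpha\in(1,2)$, then $N$ particles can cope with about $N^{\alpha-1}$ observations. On shorter horizons the error is $\alpha$-stable, and on longer ones the estimator collapses. On the critical horizon it converges to the stochastic exponential of a stable process, jointly with a Beta$(2-\alpha,\alpha)$ coalescent driven by the same jumps.

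**1. Introduction.** This paper is concerned with the error of a particle filter whose weights have heavy tails; precise definitions are given in Section 2. Consider a hidden Markov model with transition density $f$, observation density $g$ and data $Y_1,\dots,Y_n$. At time $p$ a particle at $x$ is moved to a point $y$, drawn from a proposal density $q(x,\cdot)$, and receives the weight

$$w=\frac{f(x,y)\,g(Y_p\mid y)}{q(x,y)}.\tag{1.1}$$

After each move the $N$ particles are resampled according to their weights. The product $Z_n^N$ of the $n$ average weights is an unbiased estimator of the likelihood $Z_n$, and is the basic ingredient of particle Markov chain Monte Carlo [1]. Its accuracy is governed by the *adjusted weights* $W_1,\dots,W_n$ of (2.1), in which $w$ is multiplied by the likelihood of the future data.

If the $W_p$ have finite variance, then for fixed $n$ the classical theory [7, 9, 11, 15] gives

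$$\sqrt N\,(Z_n^N/Z_n-1)\xrightarrow{d}\mathcal N\Big(0,\sum_{p=1}^n\operatorname{var}W_p\Big).$$

For bounded weights and $n$ proportional to $N$, Bérard, Del Moral and Doucet [2] proved that $Z_n^N/Z_n$ has a lognormal limit. The usual rules for choosing $N$ rest on this law [12, 18]. On the same time scale, and again for bounded weights, the genealogy of the particles converges to Kingman's coalescent; see [6, 13] and the corrected treatment in [14].

If $EW_p^2=\infty$, none of these results applies. This happens when the proposal is too light-tailed, and Pareto tails are a standard diagnosis in importance sampling [19]. To our knowledge it has remained open what then replaces the rule $N\asymp n$, the lognormal law and Kingman's coalescent. The closest results concern neutral populations, in which weights are independent and nothing is inherited. There Schweinsberg [17] and Cortines [8] obtained Beta coalescents, whose link with stable processes is described in [5]. A particle filter is not neutral, since the state of a parent affects the weights of its descendants. Nor does it stay close to the exact filter: on the horizon of interest, a single particle occasionally takes over a positive fraction of the population.

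We answer these questions in two stages. We begin with an invariance principle, which reduces the estimator and the genealogy jointly to those of a neutral population. It needs neither stationarity nor regular variation. We then compute the limits for stationary observations. As in [2], the model is assumed to forget its initial state uniformly. This excludes some models on noncompact spaces, such as linear Gaussian ones. Genealogies are shown to converge in the sense of finite-dimensional distributions.

Section 2 contains definitions and two estimates for sums. The invariance principle is proved in Section 3, and the stable and coalescent limits are derived in Section 4.

**2. Preliminaries.** We write $\nu f=\int f\,d\nu$, and $\|\cdot\|$ for the supremum norm of a function and the dual norm of a signed measure. The letter $C$ denotes constants that do not depend on $N$, $n$ or $p$.

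*The particle filter.* Let $\mu$ be a probability measure on a measurable space $\mathsf E$, and let $R_p(x,dy,dw)$ be Markov kernels from $\mathsf E$ to $\mathsf E\times(0,\infty)$ under which $w$ is integrable. This covers (1.1) as well as randomized weights. Put

$$Q_pf(x)=\int wf(y)\,R_p(x,dy,dw),\qquad Q_{p,q}=Q_{p+1}\cdots Q_q,$$

with $Q_{p,p}$ the identity, and

$$Z_p=\mu Q_{0,p}1,\qquad \pi_p=\mu Q_{0,p}/Z_p .$$

Generation $p$ consists of $N$ pairs $(\xi_p^j,w_p^j)$, with weighted empirical measure

$$\pi_p^N=\sum_jw_p^j\delta_{\xi_p^j}\Big/\sum_jw_p^j,\qquad \pi_0^N=\mu .$$

Given the past $\mathcal F_{p-1}$, each particle independently chooses a parent according to $\pi_{p-1}^N$. If the parent has state $x$, the particle draws its own state and weight from $R_p(x,\cdot)$. The estimator is $Z_n^N=\prod_{p\le n}N^{-1}\sum_jw_p^j$.

Draw $k$ particles independently from generation $n$, with probabilities proportional to their weights. The *ancestral partition* $\Pi_p^N$ of $\{1,\dots,k\}$ puts two labels in the same block if the corresponding particles have the same ancestor in generation $p$.

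The adjusted weight is the mean one variable

$$W_p=\frac{w\,Q_{p,n}1(y)}{\pi_{p-1}Q_{p-1,n}1},\qquad (y,w)\sim\pi_{p-1}R_p.\tag{2.1}$$

*The neutral population.* Let $W_p^j$, $p\le n$, $j\le N$, be independent, with $W_p^j$ distributed as $W_p$. Each individual of generation $p+1$ chooses its parent independently, with probabilities proportional to the $W_p^j$. Define the ancestral partitions $\widetilde\Pi_p$ as above, and put

$$\widetilde S_p=\frac1N\sum_jW_p^j,\qquad \widetilde Z=\prod_{p\le n}\widetilde S_p .$$

*Stable processes and Beta coalescents.* For $\alpha\in(1,2)$ let $\Lambda_\alpha(dx)=(2-\alpha)x^{-1-\alpha}dx$ on $(0,\infty)$. Take a Poisson process of points $(t,x)$ with intensity $dt\,\Lambda_\alpha(dx)$. The compensated sum of the $x$'s is a centered, spectrally positive $\alpha$-stable process $(L_t)$. Its stochastic exponential is

$$\mathcal E_t=e^{L_t}\prod_{(s,x):\,s\le t}(1+x)e^{-x}.$$

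Start a partition $\mathcal K_t$ of $\{1,\dots,k\}$ from singletons. At each point $(t,x)$, mark the blocks independently with probability $x/(1+x)$ and merge the marked ones. Up to a constant time change, this is Pitman's construction [16] of the Beta$(2-\alpha,\alpha)$ coalescent.

For real $\theta$ put

$$g_\theta(x)=(1+x)^{i\theta}-1-i\theta x.$$

Define a matrix $G_\theta(x)$, indexed by partitions, as follows. If $\eta'$ arises from $\eta$ by merging $j\ge2$ of its $|\eta|$ blocks into one, then

$$G_\theta(x)(\eta,\eta')=(1+x)^{i\theta-|\eta|}x^j .$$

The other off-diagonal entries vanish, and every row sums to $g_\theta(x)$. The points which cause a merger arrive at a finite rate, and form a Poisson process independent of those which do not. Hence

$$E[\mathcal E_t^{i\theta};\mathcal K_t=\eta'\mid\mathcal K_0=\eta]=e^{t\mathcal A_\theta}(\eta,\eta'),\qquad \mathcal A_\theta=\int G_\theta\,d\Lambda_\alpha.\tag{2.2}$$

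For $\alpha=2$ we put $\mathcal A_\theta=\lim_{x\downarrow0}G_\theta(x)/x^2$. Then (2.2) holds with $\mathcal E_t=e^{B_t-t/2}$, where $B$ is a Brownian motion, and an independent Kingman coalescent $\mathcal K$.

*Sums without a second moment.* The variance is replaced by the convex function

$$\psi(z)=\sqrt{1+z^2}-1.$$

It is comparable to $\min(z^2,|z|)$ and satisfies $\psi(cz)\le c^2\psi(z)$ for $c\ge1$. The first lemma is of von Bahr–Esseen type, and the second is a form of Lindeberg's replacement method.

LEMMA 2.1. *For martingale differences $D_j$ we have $E\psi(\sum D_j)\le C\sum E\psi(D_j)$. For independent $V_j$ with $\sum E\psi(V_j)\le t$ we have*

$$E\psi\Big(\sum(V_j-EV_j)\Big)\le Ct,$$

*and, if $t\le1$, also $E|\sum(V_j-EV_j)|\le C\sqrt t$.*

PROOF. Since $\psi'$ and $\psi''$ are bounded, $|\psi(s+z)-\psi(s)-\psi'(s)z|\le C\psi(z)$. Summation gives the first claim. The others follow from $E\psi(V-EV)\le4E\psi(V)$ and Jensen's inequality. □

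For $s\in\mathbb R^d$ let $|s|$ be the $\ell^1$-norm, and write

$$D_F(s,z)=F(s+z)-F(s)-F'(s)z.$$

LEMMA 2.2. *Let $X_1,\dots,X_N$ be independent with values in $[0,\infty)^d\setminus\{0\}$. Suppose that their means satisfy $1/(KN)\le|\mu_j|\le K/N$, and that $\sum E\psi(|X_j|)\le t\le1$. Put $v=\sum\mu_j$. Let $|F|\le1$, and let the derivatives of $F$ of orders one to three be bounded by $B$ on $\{s\ge0:|s|\ge1/(4K)\}$. Then*

$$P\Big(\sum|X_j|<|v|/2\Big)\le Ct^{3/2},\tag{2.3}$$

$$EF\Big(\sum X_j\Big)=F(v)+\sum_j\big[ED_F(v,X_j)-D_F(v,\mu_j)\big]+O(t^{3/2}),\tag{2.4}$$

*with constants depending only on $d$, $K$ and $B$.*

PROOF. For $\lambda\ge1$ and $z\ge0$ we have $e^{-\lambda z}-1+\lambda z\le C\lambda^2\psi(z)$. Hence

$$Ee^{-\lambda\sum|X_j|}\le e^{-\lambda|v|+C\lambda^2t}.$$

Markov's inequality with $\lambda=t^{-1/2}$ gives (2.3).

By (2.3), we may multiply $F$ by a smooth function of $|s|$ which vanishes below $1/(4K)$ and equals one above $1/(2K)$. The three derivatives are then bounded on the whole orthant. Taylor's formula gives

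$$\begin{gathered}|D_F(s,z)|\le C\psi(|z|),\qquad |D_F(s,z)-D_F(s',z)|\le C|s-s'|\psi(|z|),\\ |D_F(s,cz)-D_F(s,z)|\le C|c-1|\psi(|z|),\end{gathered}\tag{2.5}$$

whenever the points involved lie in the orthant and $c$ lies in a fixed compact subset of $(0,\infty)$.

Let $s_j=\sum_{j'<j}X_{j'}+\sum_{j'\ge j}\mu_{j'}$. This vector is independent of $X_j$, and so

$$EF\Big(\sum X_j\Big)-F(v)=\sum_jED_F(s_j,X_j-\mu_j).$$

By Lemma 2.1, $E|s_j-v|\le C\sqrt t$. Replacing every $s_j$ by $v$ therefore costs $O(t^{3/2})$. Finally,

$$ED_F(v,X_j-\mu_j)=ED_F(v-\mu_j,X_j)-D_F(v-\mu_j,\mu_j).$$

Replacing every $v-\mu_j$ by $v$ costs $O(t/N)$, and $1/N\le Ct$ by Jensen's inequality. □

**3. An invariance principle for particle filters.** In this section $N\to\infty$, and the horizon $n$, the measure $\mu$ and the kernels $R_p$ may all depend on $N$.

Dividing the weights of one generation by a constant changes neither $Z_n^N/Z_n$, nor the genealogy, nor $W_p$. We therefore normalize them so that $\pi_{p-1}Q_p1=1$ for every $p$. Put

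$$\tau_p(a)=N\sup_x\int\psi(w/a)\,R_p(x,dy,dw),\qquad \tau_p=\tau_p(N).$$

3.1. *Basic assumptions.* We use the following conditions.

A.1. There are a constant $K$ and numbers $\beta_l\downarrow0$, independent of $N$, such that for all $p\le q$ and all $x,x'$,

$$Q_{p,q}1(x)\le KQ_{p,q}1(x'),\qquad \Big\|\frac{Q_{p,q}(x,\cdot)}{Q_{p,q}1(x)}-\frac{Q_{p,q}(x',\cdot)}{Q_{p,q}1(x')}\Big\|\le\beta_{q-p}.$$

A.2. $\sum_{p\le n}\tau_p=O(1)$ and $\max_{p\le n}\tau_p\to0$.

A.3. $\sum_{p\le n}\tau_p(a_N)=O(1)$ for a given positive sequence $a_N=o(N)$.

REMARK 3.1. Condition A.1 concerns the model and not the proposal. It holds with $\beta_l=2(1-K^{-2})^l$ if $Q_p(x,\cdot)\le KQ_p(x',\cdot)$ for all $p,x,x'$. This is the usual mixing condition; see [9], Chapter 4. For bounded weights $\tau_p\asymp1/N$, and A.2 says that $n=O(N)$.

3.2. *Main result.* The filter can be replaced by the neutral population in the following sense.

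THEOREM 3.2. (i) *Assume* A.1 *and* A.2. *Fix $\theta\in\mathbb R$, $k,J\ge1$ and partitions $\eta_1,\dots,\eta_J$. For any generations $1\le p_1<\dots<p_J\le n$, which may depend on $N$,*

$$E\big[(Z_n^N/Z_n)^{i\theta};\ \Pi_{p_\iota}^N=\eta_\iota,\ \iota\le J\big]-E\big[\widetilde Z^{i\theta};\ \widetilde\Pi_{p_\iota}=\eta_\iota,\ \iota\le J\big]\to0.$$

(ii) *Assume* A.1 *and* A.3. *Then the characteristic functions of*

$$\frac N{a_N}\Big(\frac{Z_n^N}{Z_n}-1\Big)\qquad\text{and}\qquad\frac1{a_N}\sum_{p\le n}\sum_{j\le N}(W_p^j-1)$$

*differ pointwise by $o(1)$.*

COROLLARY 3.3. *Under* A.1 *and* A.2,

$$E(Z_n^N/Z_n)^{i\theta}=\exp\Big\{N\sum_{p\le n}\big[Eg_\theta(W_p/N)-g_\theta(1/N)\big]\Big\}+o(1).\tag{3.1}$$

*In particular, $\log(Z_n^N/Z_n)\xrightarrow{d}\mathcal N(-v/2,v)$ if and only if, for every $\epsilon>0$,*

$$\sum_{p\le n}E[W_p;W_p>\epsilon N]\to0\qquad\text{and}\qquad\frac1N\sum_{p\le n}\big(E[W_p^2;W_p\le N]-1\big)\to v.\tag{3.2}$$

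REMARK 3.4. Part (ii) allows $n$ to be fixed. Limit laws for a fixed horizon can then be read off from the theory of sums of independent variables.

PROOF OF THEOREM 3.2. We use the standard martingale decomposition of $Z_n^N$ [9] and the twisting of kernels by future likelihoods [9, 20]. The genealogy is handled through the moments of inherited colors, as in the duality between coalescents and Fleming–Viot processes [3].

(a) *Martingale and colors.* Put $h_p=Q_{p,n}1$. By the normalization, $Z_n=1$, $\pi_ph_p=1$ and $h_{p-1}=Q_ph_p$. By A.1, both $h_p$ and $Q_p1$ take values in $[K^{-1},K]$. Jensen's inequality then gives

$$N\psi(1/a)\le C\tau_p(a),\qquad\text{in particular}\quad 1/N\le C\tau_p.\tag{3.3}$$

Let $r_p=\pi_p^Nh_p\in[K^{-1},K]$ and $M_p=Z_p^Nr_p$. Then $M_0=1$, $M_n=Z_n^N/Z_n$, and

$$S_p:=\frac{M_p}{M_{p-1}}=\frac1N\sum_j\frac{w_p^jh_p(\xi_p^j)}{r_{p-1}},\qquad E[S_p\mid\mathcal F_{p-1}]=1.$$

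Fix $m\ge1$. Give every particle a color in $\{1,\dots,m\}^J$, starting from one common color $c_0$. A particle inherits the color of its parent, except that in generation $p_\iota$ it draws the $\iota$th coordinate afresh, uniformly and independently. Colors do not affect the dynamics. We color the neutral population in the same way.

From now on $\pi_p^N$ also records the colors, and $\mathcal F_p$ includes them. With $1_c$ the indicator of the color $c$, put

$$\rho_p^N=h_p\pi_p^N/r_p,\qquad \nu_p(c)=\rho_p^N(1_c),\qquad \rho_p=h_p\pi_p.$$

Let $c_p^j$ be the color of particle $j$, let $e_c$ denote the unit vectors, and set

$$X_j=\frac{w_p^jh_p(\xi_p^j)}{Nr_{p-1}}\,e_{c_p^j},\qquad\text{so that}\qquad\sum_jX_j=S_p\nu_p .$$

Given $\mathcal F_{p-1}$, the $X_j$ are i.i.d., and $NE[\psi(|X_1|)\mid\mathcal F_{p-1}]\le C\tau_p$. Their mean is $\nu_{p-1}/N$, unless $p$ is one of the $p_\iota$. In that case $\nu_{p-1}$ is first transformed by the recoloring.

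(b) *States are nearly independent of colors.* Put

$$\bar\tau=\max_p\tau_p,\qquad l=\lceil\bar\tau^{-1/4}\rceil,\qquad \delta_N=l\sqrt{\bar\tau}+\beta_l .$$

Then $\delta_N\to0$. We claim that, if no $p_\iota$ lies in $(p-l,p]$, then for every color $c$ and every deterministic function $f$ on $\mathsf E$,

$$E\big|\pi_p^N(f1_c)-\nu_p(c)\,\pi_pf\big|\le C\delta_N\|f\|,\qquad E|r_p-1|\le C\delta_N.\tag{3.4}$$

Introduce the Markov kernels $P_p(x,dy)=Q_p(x,dy)h_p(y)/h_{p-1}(x)$, which leave the color unchanged. They satisfy $\rho_{p-1}P_p=\rho_p$. Moreover, $P_{q+1}\cdots P_pf=Q_{q,p}(h_pf)/Q_{q,p}h_p$, so A.1 gives

$$\|P_{q+1}\cdots P_pf-\rho_pf\|\le2K^2\beta_{p-q}\|f\|.\tag{3.5}$$

Consider a generation $p$ without recoloring. Let $f$ be a bounded function of state and color, with value $f_j$ at particle $j$. Then

$$\rho_p^Nf-\rho_{p-1}^NP_pf=\Big(\sum_j|X_j|f_j-\rho_{p-1}^NP_pf\Big)+(1-S_p)\,\rho_p^Nf .$$

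Both expressions in parentheses are centered sums of conditionally independent variables. By Lemma 2.1,

$$E|\rho_p^Nf-\rho_{p-1}^NP_pf|\le C\sqrt{\bar\tau}\,\|f\|.\tag{3.6}$$

Let $q=\max(p-l,0)$ and sum (3.6) over the generations in $(q,p]$. Use (3.5) if $q>0$, and $\rho_0^N=\rho_0\otimes\delta_{c_0}$ if $q=0$. For functions $f$ of the state this gives

$$E|\rho_p^N(f1_c)-\nu_q(c)\rho_pf|\le C\delta_N\|f\|.$$

The choice $f=1$ shows that $\nu_q(c)$ may be replaced by $\nu_p(c)$. The choice $f=1/h_p$, summed over $c$, gives $E|1/r_p-1|\le C\delta_N$. Since $\pi_p^N(f1_c)=r_p\rho_p^N(fh_p^{-1}1_c)$, the claim (3.4) follows.

(c) *Test functions.* Let $\varphi$ be a function of $k$ colors with $|\varphi|\le1$. For a probability vector $\nu$, put $\widetilde X_j=N^{-1}W_p^je_{\tilde c_j}$. Here the $\tilde c_j$ are i.i.d. with law $\nu$, independent of the weights, and are recolored if $p$ is one of the $p_\iota$. Define backward in time

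$$u_n(\nu)=\nu^{\otimes k}\varphi,\qquad F_p(s)=|s|^{i\theta}u_p(s/|s|),\qquad u_{p-1}(\nu)=EF_p\Big(\sum_j\widetilde X_j\Big).$$

By construction, $u_0(\delta_{c_0})$ is the expectation of $\widetilde Z^{i\theta}$ times $\varphi$ of the colors of the neutral sample. The corresponding expectation for the filter is $E[M_n^{i\theta}u_n(\nu_n)]$.

Each $u_p$ has the form $\nu^{\otimes k}\varphi_p$ with $|\varphi_p|\le1$. Indeed, suppose that this holds for $p$. Given the weights, $u_p(\sum\widetilde X_j/\widetilde S_p)$ is a convex combination of the values $\varphi_p(\tilde c_{j_1},\dots,\tilde c_{j_k})$. The expectation of each such value over the colors is again of the stated form.

Hence the deterministic functions $F_p$ satisfy the hypotheses of Lemma 2.2, with a bound $B$ independent of $p$ and $N$. Since $M_p^{i\theta}u_p(\nu_p)=M_{p-1}^{i\theta}F_p(\sum X_j)$, telescoping gives

$$\big|E[M_n^{i\theta}u_n(\nu_n)]-u_0(\delta_{c_0})\big|\le\sum_{p\le n}E|\Delta_p|,\tag{3.7}$$

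where

$$\Delta_p=E\Big[F_p\Big(\sum X_j\Big)\,\Big|\,\mathcal F_{p-1}\Big]-u_{p-1}(\nu_{p-1}).$$

(d) *One generation.* With $\nu=\nu_{p-1}$, the vectors $X_j$ and $\widetilde X_j$ have the same conditional mean. So (2.4) and (2.5) give $|\Delta_p|\le C\tau_p$. We use this bound for the at most $J(l+1)$ generations $p$ such that $[p-l,p]$ contains some $p_\iota$. Their total contribution is $O(l\bar\tau)=o(1)$.

For any other generation put

$$f_{c,\nu,r}(x)=N\int D_{F_p}\Big(\nu,\frac{wh_p(y)}{Nr}e_c\Big)R_p(x,dy,dw).$$

Applying (2.4) to both sums, we get

$$\Delta_p=\sum_c\Big[\pi_{p-1}^N\big(f_{c,\nu_{p-1},r_{p-1}}1_c\big)-\nu_{p-1}(c)\,\pi_{p-1}f_{c,\nu_{p-1},1}\Big]+O(\tau_p^{3/2}).\tag{3.8}$$

By (2.5), $\|f_{c,\nu,r}\|\le C\tau_p$, and the map $(\nu,r)\mapsto f_{c,\nu,r}$ is Lipschitz in the supremum norm with constant $C\tau_p$.

The functions in (3.8) are random, so (3.4) does not apply to them directly. In their subscripts, replace $r_{p-1}$ by $1$, and replace $\nu_{p-1}$ by the nearest point of a fixed finite $\epsilon$-net of the simplex. Now apply (3.4) to each point of the net. This yields

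$$E|\Delta_p|\le\tau_p\big(C\epsilon+C_\epsilon\delta_N+C\sqrt{\bar\tau}\big).$$

Sum over $p$ and use A.2. Letting $N\to\infty$ and then $\epsilon\downarrow0$, we see that the left-hand side of (3.7) tends to zero.

Choose $\varphi$ to be the indicator that, for each $\iota$, equality of the $\iota$th color coordinates induces the partition $\eta_\iota$. In either model, these color partitions equal the ancestral partitions except with probability at most $Jk^2/m$. Since $m$ is arbitrary, (i) is proved.

(e) *Proof of* (ii). Write $a=a_N$. By convexity, $\tau_p\le(a/N)\tau_p(a)$, so $\bar\tau\to0$. Thus (3.4) holds for all $p$, with a single color.

Put $D_p=(N/a)(S_p-1)$. Lemma 2.1 and A.3 show that $\sum E\psi(D_p)$ and $E\psi(\sum D_p)$ are bounded. Hence $\sum D_p^2$ and $\sum D_p$ are bounded in probability. As $M_n=\prod(1+aD_p/N)$ and $a/N\to0$,

$$(N/a)(M_n-1)=\sum_pD_p+o_P(1).$$

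Let $e(z)=e^{iz}-1-iz$ and

$$f_r(x)=N\int e\Big(\frac\theta a\Big(\frac{wh_p(y)}r-1\Big)\Big)R_p(x,dy,dw).$$

The conditional characteristic function of $D_p$ is $(1+N^{-1}\pi_{p-1}^Nf_{r_{p-1}})^N$. The characteristic function of $a^{-1}\sum_j(W_p^j-1)$ is $(1+N^{-1}\pi_{p-1}f_1)^N$. Both bases have modulus at most one.

By (3.3), we have $\|f_r\|\le C\tau_p(a)$ and $\|f_r-f_1\|\le C|r-1|\tau_p(a)$. So (3.4) shows that the two characteristic functions differ in $L^1$ by at most $C\delta_N\tau_p(a)$. Telescoping over $p$ proves (ii). □

REMARK 3.5. The telescoping in (3.7) can be stopped at any $\ell\le n$. If A.2 holds for the generations $p\le\ell$, the same proof gives

$$EM_\ell^{i\theta}-\prod_{p\le\ell}E\widetilde S_p^{i\theta}\to0 .$$

PROOF OF COROLLARY 3.3. Lemma 2.2 with $d=1$ gives

$$E\widetilde S_p^{i\theta}=1+N\big[Eg_\theta(W_p/N)-g_\theta(1/N)\big]+O(\tau_p^{3/2}).\tag{3.9}$$

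The middle term is $O(\tau_p)$, so (3.1) follows from A.2 and Theorem 3.2.

The measures $\lambda_N(dx)=N\sum_p\psi(x)P(W_p/N\in dx)$ have bounded mass, and $n/N$ is bounded by (3.3). Take a subsequence along which $\lambda_N\to\lambda$ weakly on $[0,\infty]$ and $n/N\to u$. The exponent in (3.1) tends to

$$\frac{v'}2\,i\theta(i\theta-1)-i\theta\lambda\{\infty\}+\int_{(0,\infty)}\frac{g_\theta}\psi\,d\lambda,\qquad v'=2\lambda\{0\}-u.$$

Suppose that this equals $\frac v2i\theta(i\theta-1)$ for all $\theta$. Dividing by $\theta^2$ and letting $\theta\to\infty$ gives $v'=v$. Taking real parts then gives $\lambda(0,\infty)=0$, and hence also $\lambda\{\infty\}=0$. The converse is clear.

The two conditions $\lambda(0,\infty]=0$ and $v'=v$ hold along all such subsequences exactly when (3.2) holds. □

3.3. *Other resampling schemes.* Suppose that the parents are selected from the weighted particles by some other rule, and let $\widehat\pi$ be their empirical distribution. Assume that, for bounded functions $f$ of the parent,

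$$E[\widehat\pi f\mid\mathcal F_{p-1}]=\pi_{p-1}^Nf,\qquad \operatorname{var}(\widehat\pi f\mid\mathcal F_{p-1})\le C\|f\|^2/N.\tag{3.10}$$

Residual and stratified resampling have this property [10].

PROPOSITION 3.6. *If $n=o(N)$, then Theorem* 3.2(i) *and Corollary* 3.3 *hold for every scheme satisfying* (3.10). *So does Remark* 3.5 *if $\ell=o(N)$.*

PROOF. By (3.10), $(M_p)$ is still a martingale. Given $\mathcal F_{p-1}$ and the selected parents, the $X_j$ are independent. Their means satisfy $1/(K^2N)\le|\mu_j|\le K^2/N$, and $\sum E\psi(|X_j|)\le C\tau_p$. The bound (3.6) acquires a term $O(N^{-1/2})$, which is absorbed by (3.3).

Let $\nu$ be the conditional mean of $v=\sum\mu_j$ given $\mathcal F_{p-1}$. It is the same as under multinomial resampling, and $E[|v-\nu|^2\mid\mathcal F_{p-1}]\le C/N$. Now average (2.4) over the parents.

- The term $F_p(v)$ gives $F_p(\nu)+O(1/N)$.
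- The terms $D_{F_p}(v,\mu_j)$ add up to $O(1/N)$.
- Replacing $v$ by $\nu$ in $\sum ED_{F_p}(v,X_j)$ costs $O(\tau_pN^{-1/2})$. By unbiasedness, the average of the resulting sum is the same as under multinomial resampling.

Thus (3.8) and the bound $|\Delta_p|\le C\tau_p$ hold with an additional error $O(1/N)$. The total of these errors is $O(n/N)$. □

**4. Filtering in a stationary environment.** We now apply Theorem 3.2 to a fixed model with stationary observations.

4.1. *The setting.* Let $(R_p)_{p\in\mathbb Z}$ be a stationary ergodic sequence of random kernels, called the *environment*. The symbols $P$ and $E$ refer to the algorithm, with the environment held fixed. Let $\alpha\in(1,2]$. Let $U>0$ be continuous, nondecreasing and regularly varying with index $2-\alpha$. The weights are no longer assumed to be normalized. We suppose that the following hold almost surely, with deterministic constants.

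B.1. Condition A.1 holds for all integers $p\le q$, and $K^{-1}\le Q_p1\le K$.

B.2. $\sup_x\int w^21_{\{w\le t\}}R_p(x,dy,dw)\le KU(t)$ for $t\ge1$.

The adjusted weights have a stationary version. A filter started at or before time $s$ is, at time $p$, a mixture of the normalized measures $Q_{s,p}(x,\cdot)$. By A.1, these filters converge in norm to a limit $\pi_p^*$ as the starting time tends to $-\infty$, and $\|\pi_p-\pi_p^*\|\le\beta_p$.

Likewise, for $n'>n$ the function $Q_{p,n'}1/Q_{p,n}1$ varies over $\mathsf E$ by a factor of at most $1+K\beta_{n-p}$. So $Q_{p,n}1$, divided by its value at a fixed point, converges uniformly to a function $h_p^*$ as $n\to\infty$. Put

$$W_p^*=w\,\phi_p^*(y),\qquad \phi_p^*=\frac{h_p^*}{\pi_{p-1}^*Q_ph_p^*},\qquad (y,w)\sim\pi_{p-1}^*R_p.$$

Write (2.1) as $W_p=w\phi_p(y)$. Then $\phi_p$ and $\phi_p^*$ take values in $[C^{-1},C]$, and

$$\|\phi_p/\phi_p^*-1\|\le C(\beta_{p-1}+\beta_{n-p}).\tag{4.1}$$

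The last assumption is a domain of attraction condition.

B.3. $E[(W_p^*)^2;W_p^*\le t]/U(t)\to\kappa_p$ as $t\to\infty$, and the mean $\sigma$ of $\kappa_0$ over the environment is positive.

The critical horizon is

$$b_N=N/U(N),$$

which is regularly varying with index $\alpha-1$.

4.2. *Limits in the case $\alpha=2$.* This case includes all weights with uniformly bounded second moments, for which one may take $U\equiv1$.

THEOREM 4.1. *Assume* B.1–B.3 *with $\alpha=2$, and let $n/b_N\to T\in(0,\infty)$. Put $v=(\sigma-1/U(\infty))T$. For almost every environment and all $0\le t_1<\dots<t_J<T$,*

$$\Big(\log\frac{Z_n^N}{Z_n},\ \big(\Pi^N_{n-\lfloor t_\iota b_N\rfloor}\big)_{\iota\le J}\Big)\xrightarrow{d}\big(\mathcal N(-v/2,v),\ (\mathcal K_{\sigma t_\iota})_{\iota\le J}\big),$$

*where $\mathcal K$ is Kingman's coalescent, independent of the normal variable.*

This extends the lognormal and Kingman limits to unbounded weights. It also shows that they are independent, and gives an explicit deterministic clock for the coalescent.

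4.3. *Limits in the case $\alpha<2$.* Here both limits change.

THEOREM 4.2. *Assume* B.1–B.3 *with $\alpha\in(1,2)$. For almost every environment, the following hold as $N\to\infty$.*

(i) *If $n\to\infty$, $n/b_N\to0$, and $a_N\to\infty$ satisfies $nNU(a_N)/a_N^2\to1$, then*

$$\frac N{a_N}\Big(\frac{Z_n^N}{Z_n}-1\Big)\xrightarrow{d}L_\sigma .$$

(ii) *If $n/b_N\to T\in(0,\infty)$, then for all $0\le t_1<\dots<t_J<T$,*

$$\Big(\frac{Z_n^N}{Z_n},\ \big(\Pi^N_{n-\lfloor t_\iota b_N\rfloor}\big)_{\iota\le J}\Big)\xrightarrow{d}\big(\mathcal E_{\sigma T},\ (\mathcal K_{\sigma t_\iota})_{\iota\le J}\big),$$

*where $\mathcal E$ and the Beta coalescent $\mathcal K$ are built from the same Poisson process.*

(iii) *If $n/b_N\to\infty$, then $Z_n^N/Z_n\to0$ in probability.*

*Parts* (ii) *and* (iii) *hold for every resampling scheme satisfying* (3.10).

The theorem has the following consequences for the use of the algorithm.

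- Up to a slowly varying factor, $n^{1/(\alpha-1)}$ particles are necessary and sufficient for a nondegenerate estimate. Residual or stratified resampling does not even change the limit law.
- Tuning rules based on lognormal noise do not apply. The Lévy–Khintchine formula and two integrations by parts give
$$E\mathcal E_t^z=\exp\Big\{t(2-\alpha)\frac{\Gamma(-\alpha)\Gamma(\alpha-z)}{\Gamma(-z)}\Big\},\qquad z<\alpha,$$
and moments of order $z\ge\alpha$ are infinite.
- The sampled paths coalesce after about $b_N=o(N)$ generations. The events which merge them also inflate the estimator, so the two limits are dependent.

The proofs need one averaging lemma. Call a $C^1$ function $G$ on $(0,\infty)$ *admissible* if $|G(x)|+x|G'(x)|\le C\psi(x)$ and $G(x)/x^2$ has a limit at zero. Let $I(G)$ be this limit if $\alpha=2$, and let $I(G)=\int G\,d\Lambda_\alpha$ if $\alpha<2$. The entries of $G_\theta$ and the function $x\mapsto e(\theta x)$ are admissible.

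LEMMA 4.3. *Under* B.1–B.3 *we have $\tau_p(a)\le CNU(a)/a^2$ for $a\ge1$. For almost every environment and every admissible $G$,*

$$\frac{a^2}{\ell\,U(a)}\sum_{p\le\ell}EG(W_p/a)\to\sigma I(G)\qquad\text{as }a,\ell\to\infty,\ \text{with }n\ge\ell.$$

PROOF. Since $2-\alpha<1$, condition B.2 and Potter's bounds ([4], Theorem 1.5.6) give

$$\sup_x\int w1_{\{w>t\}}R_p(x,dy,dw)\le K\sum_{j\ge0}\frac{U(2^{j+1}t)}{2^jt}\le C\frac{U(t)}t,\qquad t\ge1.\tag{4.2}$$

Together with B.2, this proves the bound on $\tau_p(a)$. The normalization of the weights changes them only by a bounded factor.

By this bound, (4.1) and admissibility,

$$|EG(W_p/a)-EG(W_p^*/a)|\le C(\beta_{p-1}+\beta_{n-p})U(a)/a^2.$$

The average of $\beta_{p-1}+\beta_{n-p}$ over $p\le\ell$ tends to zero. We may therefore replace $W_p$ by $W_p^*$. The expression in the lemma then equals $\int G(x)x^{-2}\lambda(dx)$, where $\lambda$ is the measure with

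$$\lambda[0,x]=\frac1{\ell\,U(a)}\sum_{p\le\ell}E[(W_p^*)^2;W_p^*\le ax].$$

For integers $A\ge1$, consider the variables

$$\sup_{t\ge A}\big|E[(W_p^*)^2;W_p^*\le t]/U(t)-\kappa_p\big|.$$

They are bounded and stationary, and they decrease to zero as $A\to\infty$. Apply the ergodic theorem to them and to $(\kappa_p)$. Outside a single null set of environments, this gives $\lambda[0,x]\to\sigma x^{2-\alpha}$ for all $x>0$.

Thus $\lambda$ converges vaguely on $[0,\infty)$ to $\sigma x^2\Lambda_\alpha(dx)$ if $\alpha<2$, and to $\sigma\delta_0$ if $\alpha=2$. By (4.2),

$$\limsup\int_{x>A}x^{-1}\lambda(dx)\le CA^{1-\alpha}.$$

Since $G(x)/x^2$ is continuous on $[0,\infty)$ and is $O(1/x)$ at infinity, the lemma follows. □

PROOF OF THEOREMS 4.1 AND 4.2. (a) *The critical horizon.* Lemma 4.3 gives $\tau_p\le C/b_N$, so A.2 holds. By Theorem 3.2(i), it suffices to treat the neutral population. When $\alpha<2$ we have $n=o(N)$, so Proposition 3.6 gives the same reduction for the other schemes.

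Put $X_j=W_p^j/N$. Let each block of a partition $\eta$ choose an index $j$ independently with probability $X_j/\widetilde S_p$, and merge the blocks which choose the same index. Let $H_p(\eta,\eta')$ be the expectation of $\widetilde S_p^{i\theta}$ on the event that the result is $\eta'$. We claim that

$$H_p=\mathrm{Id}+NEG_\theta(W_p/N)-Ng_\theta(1/N)\,\mathrm{Id}+O(b_N^{-3/2}).\tag{4.3}$$

By (2.3), we may ignore the event $\{\widetilde S_p<1/2\}$. On its complement, $(X_j/\widetilde S_p)^2\le C\psi(X_j)$. So the probability that two different indices are each chosen at least twice is $O((NE\psi(X_1))^2)=O(b_N^{-2})$.

Suppose that $\eta'$ arises by merging $j\ge2$ specified blocks. Up to the errors just described, $H_p(\eta,\eta')$ equals $NE\,\Gamma(S',X_1)$, where $S'=X_2+\dots+X_N$ and

$$\Gamma(s,x)=(s+x)^{i\theta-|\eta|}x^js^{|\eta|-j}\,1_{\{s+x\ge1/2\}}.$$

We have $|\Gamma(s,x)|\le C\psi(x)$, and the same bound holds for $\partial_s\Gamma$ when $|s-1|<1/2$. Hence

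$$|\Gamma(s,x)-\Gamma(1,x)|\le C|s-1|\psi(x),\qquad s\ge0.$$

The variable $S'$ is independent of $X_1$, and $E|S'-1|\le Cb_N^{-1/2}$ by Lemma 2.1. Since $\Gamma(1,x)=G_\theta(x)(\eta,\eta')$, this proves (4.3) off the diagonal. Each row of $H_p$ sums to $E\widetilde S_p^{i\theta}$, so the diagonal entries follow from (3.9).

By (4.3), $H_p-\mathrm{Id}=O(1/b_N)$. Apply Lemma 4.3 with $a=N$, and note that $b_N/N=1/U(N)$. If $\ell/b_N\to t\le T$, we obtain

$$\sum_{p\le\ell}(H_p-\mathrm{Id})\to t\mathcal B_\theta,\qquad \mathcal B_\theta=\sigma\mathcal A_\theta-\frac{i\theta(i\theta-1)}{2U(\infty)}\,\mathrm{Id}.$$

Take an interval of $(t+o(1))b_N$ consecutive generations and cut it into pieces of length about $\epsilon b_N$. The ordered product of the $H_p$ over one piece is $\mathrm{Id}+\epsilon\mathcal B_\theta+O(\epsilon^2)+o(1)$. Letting $N\to\infty$ and then $\epsilon\downarrow0$, we see that the product over the whole interval tends to $e^{t\mathcal B_\theta}$.

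The generations of the neutral population are independent. So the neutral expectation in Theorem 3.2(i) is a row sum of the product $H_nH_{n-1}\cdots H_1$, with the projection onto $\eta_\iota$ inserted after $H_{p_\iota}$. Comparison with (2.2) proves Theorem 4.1 and Theorem 4.2(ii). In the latter case $U(\infty)=\infty$.

(b) *Shorter horizons.* The function $U(a)/a^2$ is regularly varying with index $-\alpha$, and $nNU(N)/N^2=n/b_N\to0$. Hence $a=a_N=o(N)$. By Lemma 4.3, $\tau_p(a)\le C/n$, so Theorem 3.2(ii) applies.

The characteristic function of $a^{-1}\sum_{p,j}(W_p^j-1)$ is $\prod_p(1+z_p/N)^N$, where

$$z_p=NE\,e\big(\theta(W_p-1)/a\big)=(1+O(1/a))\,NE\,e(\theta W_p/a)+O(N/a^2).$$

Here $z_p=O(1/n)$, and $nN/a^2\sim1/U(a)\to0$. By Lemma 4.3 with $\ell=n$, the product tends to

$$\exp\Big\{\sigma\int e(\theta x)\,\Lambda_\alpha(dx)\Big\}=Ee^{i\theta L_\sigma}.$$

This proves Theorem 4.2(i).

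(c) *Longer horizons.* Fix $T$ and let $\ell=\lfloor Tb_N\rfloor$. Remark 3.5, (3.9) and Lemma 4.3 show that $M_\ell\xrightarrow{d}\mathcal E_{\sigma T}$. By Proposition 3.6, this also holds for the other schemes. Since $(M_p)$ is a martingale and $\min(1,\cdot)$ is concave,

$$\limsup_{N\to\infty}E\min(1,M_n)\le E\min(1,\mathcal E_{\sigma T}).$$

The Lévy process $\log\mathcal E_t$ has mean $t\int(\log(1+x)-x)\Lambda_\alpha(dx)<0$. So the right-hand side tends to zero as $T\to\infty$, which proves Theorem 4.2(iii). □

4.4. *Verification of the conditions for a proposal with light tails.* Let $\mathsf E=\mathbb R$ and

$$f(x,y)=\tfrac12e^{-|y-m(x)|},\qquad q(x,y)=\tfrac\gamma2e^{-\gamma|y-m(x)|},\qquad\gamma>2,$$

where $m$ is continuous and has finite limits at $\pm\infty$. Let the observations be stationary and ergodic. Suppose that the functions $g_p=g(Y_p\mid\cdot)$ take values in a fixed compact subset of $(0,\infty)$ and have limits at $\pm\infty$. Binary observations with a continuous, saturating success probability bounded away from $0$ and $1$ are an example.

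PROPOSITION 4.4. *Conditions* B.1–B.3 *hold with $\alpha=\gamma/(\gamma-1)$ and $U(t)=t^{2-\alpha}$. The critical number of particles is therefore of order $n^{\gamma-1}$.*

PROOF. Since $f(x,y)\le e^{2\|m\|}f(x',y)$, condition B.1 follows from Remark 3.1.

The weight (1.1) equals $\gamma^{-1}e^{(\gamma-1)|\zeta|}g_p(y)$, where $\zeta=y-m(x)$ has density $\frac\gamma2e^{-\gamma|\cdot|}$. Thus $P(w>t)\le Ct^{-\alpha}$ uniformly in $x$, which gives B.2.

The function $h_p^*$ is a constant multiple of $Q_{p+1}h_{p+1}^*$, and hence a continuous function of $m(x)$. Therefore $g_p\phi_p^*$ has positive limits $c_p^\pm$ at $\pm\infty$. As $m$ is bounded,

$$P(W_p^*>t)\sim\tfrac12\big[(c_p^+)^\alpha+(c_p^-)^\alpha\big](\gamma t)^{-\alpha},\qquad t\to\infty.$$

By Karamata's theorem [4], B.3 holds with

$$\kappa_p=\frac{\alpha\,[(c_p^+)^\alpha+(c_p^-)^\alpha]}{2(2-\alpha)\gamma^\alpha}.$$

Finally, $b_N=N^{\alpha-1}=N^{1/(\gamma-1)}$. □
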